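\documentclass[reqno]{amsart}
\usepackage[margin=3cm,a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{Introthm}{Theorem}
\renewcommand{\theIntrothm}{\Alph{Introthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\val}{val}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\HE}{\mathrm{H}^{*}(\mathcal{E})}

\title{Classifying Brauer graph algebras by sliding edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Opper and Zvonareva that Antipov's invariants determine a Brauer graph algebra up to derived equivalence. Once gradings are allowed, sliding one end of an edge along an adjacent edge is a derived equivalence, given by a single mapping cone. Such slides bring every Brauer graph into a normal form, as in the cut-and-paste classification of surfaces. The proof needs no $A_\infty$-structures, Fukaya categories, coverings, line fields or mapping class groups.
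\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\noindent A Brauer graph is a finite graph with a cyclic order of the half-edges and a positive integer, the multiplicity, at each vertex. It encodes a finite dimensional symmetric algebra by a quiver with relations. These algebras generalize the Brauer tree algebras of modular representation theory, and an account of their derived equivalences is given in \cite{Zvo}. The purpose of this paper is to give an elementary proof of the following classification.

\begin{Introthm}[Opper--Zvonareva \cite{OZ}]\label{ThmA}
Let $B$ and $B'$ be non-local Brauer graph algebras over an algebraically closed field, defined by connected Brauer graphs $\Gamma$ and $\Gamma'$. The algebras are derived equivalent if and only if $\Gamma$ and $\Gamma'$ agree in each of the following respects:
\begin{enumerate}
\item the numbers of vertices, edges and faces;
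\item the multi-set of perimeters of faces and the multi-set of multiplicities;
\item being bipartite or not.
\end{enumerate}
\end{Introthm}

\noindent The necessity of these conditions is earlier work of Antipov and of Antipov and Zvonareva \cite{Ant,AZ}. It is quoted in \cite{OZ}, and we quote it too. Their sufficiency was proved by Rickard for Brauer trees \cite{RicS} and by Antipov in genus zero \cite{Ant}, the latter by means of the tilting mutations known as Kauer moves \cite{Kau}. In higher genus neither these moves nor their generalization by Soto connect all graphs with the same invariants \cite{Ant,Sot}.

Opper and Zvonareva overcame this obstacle by attaching $A_\infty$-categories to graded arc systems on a surface. They obtain these categories from trivial extensions of partially wrapped Fukaya categories \cite{HKK}, and they treat multiplicities through branched covers and orbit categories. They then use the connectedness of flip graphs and the classification of line fields under the mapping class group \cite{Kaw,LP}. We know of no other proof in the literature.

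We keep one of their ideas, namely that the intermediate steps should be graded, but we use only graded associative algebras. The two sides of each edge receive integer lengths with sum $2$, and an ordinary Brauer graph has all lengths equal to $1$. A face is a cyclic word in the oriented edges, and our basic move is
\[
\cdots x\,y\cdots\bar x\cdots\ \longrightarrow\ \cdots x\cdots y\,\bar x\cdots,
\]
where $\bar x$ is the reverse of $x$ and the length of $y$ is added to that of $x$. It slides one end of an edge, whereas a Kauer move slides both. In Section \ref{SecMoves} we show that a slide is a derived equivalence. One calculation covers all multiplicities and all configurations of loops. In Section \ref{SecWords} we reduce the face words to a normal form which depends only on the data in Theorem \ref{ThmA}. The proof of sufficiency uses nothing from the literature except the three standard facts of derived Morita theory listed below.

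Several ingredients have precedents. Our graded algebras are a combinatorial version of the Brauer graph categories of \cite{OZ} without higher operations. The signs in their relations, and the rescaling of an arrow by a root of $-1$, are adapted from that paper; related dg algebras appear in \cite{CHQ}. That a mapping cone concatenates arcs is familiar from \cite{HKK}. Slides of graded arc systems are used in \cite{IQZ}, and moves of half-edges are described by transpositions in \cite{Sot}. Star-shaped normal forms for Brauer graphs occur in \cite{RicS,Aih}. The collection of handles is the classical one from the topology of surfaces \cite{Bra}, and the normalization of their lengths is the counterpart of the winding number computations in \cite{Kaw,LP}.

\section*{Conventions}

\noindent We fix an algebraically closed field $\Bbbk$. Modules are right modules, and $\beta\alpha$ denotes the path $\alpha$ followed by $\beta$. A $\Z$-graded algebra is viewed as a dg algebra with zero differential. We write $\D(A)$ for the derived category of all dg modules over a dg algebra $A$, and $\simeq$ for equivalence of triangulated categories. We use the following facts.
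\begin{enumerate}
\item[(D1)] A quasi-isomorphism of dg algebras $A\to A'$ gives $\D(A)\simeq\D(A')$ \cite{Kel}.
\item[(D2)] If a homotopically projective dg module $T$ is a compact generator of $\D(A)$, then $\D(A)\simeq\D(\End_A(T))$, where $\End_A(T)$ is the dg endomorphism algebra \cite{Kel}.
\item[(D3)] If $A$ and $A'$ are finite dimensional algebras in degree zero and $\D(A)\simeq\D(A')$, then their categories of perfect complexes are equivalent, and hence so are their bounded derived categories of finite dimensional modules \cite{RicM}.
\end{enumerate}

\section{Graded Brauer graphs and their algebras}\label{SecGraphs}

\noindent This section fixes the notation, introduces the graded algebras and states the known derived invariants.

\subsection{Ribbon graphs and their face words}

\begin{definition}
A \textbf{ribbon graph} consists of finite sets $V$ of vertices and $H$ of half-edges, a surjection $s\colon H\to V$, a fixed point free involution $x\mapsto\bar x$ of $H$, and a permutation $\rho$ of $H$ whose cycles are the fibres of $s$. Its edges are the sets $[x]=\{x,\bar x\}$. A \textbf{Brauer graph} is a connected ribbon graph with a \textbf{multiplicity} $m(v)\in\Z_{>0}$ for each $v\in V$.
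\end{definition}

\noindent All our Brauer graphs have at least two edges, which means that their algebras are not local. We write $x^{\pm}=\rho^{\pm1}(x)$ and $\val(v)=|s^{-1}(v)|$.

We also read a half-edge $x$ as the edge $[x]$ oriented from $s(x)$ to $t(x):=s(\bar x)$, and then call it a \textbf{letter}. A \textbf{face} is a cycle of the permutation $\varphi(x)=\rho(\bar x)$, written as a cyclic word $x\,\varphi(x)\,\varphi^2(x)\cdots$. Every letter occurs exactly once in exactly one face, and the faces determine $\rho$. Note that $x\bar x$ is a subword of a face if and only if $\val(t(x))=1$.

\begin{definition}
A \textbf{graded Brauer graph} $\Gamma$ is a Brauer graph with a \textbf{length function} $\lambda\colon H\to\Z$ such that
\[
\lambda(x)+\lambda(\bar x)=2\qquad\text{for all }x\in H.
\]
We extend $\lambda$ additively to words and call $\lambda(F)$ the \textbf{perimeter} of a face $F$. A \textbf{colouring} is a map $\kappa\colon V\to\Z/2$ with $\lambda(x)\equiv\kappa(s(x))+\kappa(t(x))$ for all $x\in H$. We put $\sigma(\Gamma)=0$ if a colouring exists, and $\sigma(\Gamma)=1$ otherwise.
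\end{definition}

\noindent An ordinary Brauer graph is graded by $\lambda\equiv1$. In this case perimeters have their usual meaning, and $\sigma(\Gamma)=0$ says that $\Gamma$ is bipartite.

\subsection{The algebra of a graded Brauer graph}

The quiver $Q_\Gamma$ has the edges $e$ of $\Gamma$ as vertices, with trivial paths $1_e$, and an arrow $\alpha_g\colon[g]\to[g^+]$ for every $g\in H$. For $n\geq1$ we call the path
\[
\alpha_{\rho^{n-1}(g)}\cdots\alpha_{g^+}\alpha_g
\]
a \textbf{turn} around $s(g)$. It \textbf{leaves} from the half-edge $g$ and \textbf{arrives} at the half-edge $\rho^n(g)$. Put $N_v=m(v)\val(v)$. A turn around $v$ is \textbf{proper} if it has fewer than $N_v$ arrows. The turn which leaves from $g$ and has exactly $N_{s(g)}$ arrows is denoted by $C_g$.

\begin{definition}
Choose $\delta\colon H\to\Z$ with $\lambda(g)=1+\delta(\bar g)-\delta(g)$ for all $g$. Grade $\Bbbk Q_\Gamma$ by $|\alpha_g|=\delta(g^+)-\delta(g)$. The \textbf{graded Brauer graph algebra} $B_\Gamma$ is the quotient of $\Bbbk Q_\Gamma$ by the relations
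\begin{align}
\alpha_{\bar g}\,\alpha_{g^-}&=0,\label{RelZero}\\
(-1)^{\delta(g)}C_g&=(-1)^{\delta(\bar g)}C_{\bar g},\label{RelSocle}
\end{align}
where $g\in H$. We write $z_{[g]}$ for the element \eqref{RelSocle}.
\end{definition}

\noindent A turn from $g$ to $g'$ has degree $\delta(g')-\delta(g)$, so the relations are homogeneous. By \eqref{RelZero}, a product $\gamma'\gamma$ of turns vanishes unless $\gamma'$ leaves from the half-edge at which $\gamma$ arrives. For $\lambda\equiv1$ and $\delta\equiv0$ we obtain the ordinary Brauer graph algebra.

The function $\delta$ exists, and it is unique up to adding an integer $n_e$ on both halves of each edge $e$. Such a change preserves the ideal of relations and replaces $B=B_\Gamma$ by the graded endomorphism algebra of $\bigoplus_e(1_eB)[-n_e]$. By (D2), the category $\D(B_\Gamma)$ is independent of $\delta$ up to equivalence.

\begin{lem}\label{LemBasis}
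Let $B=B_\Gamma$.
\begin{enumerate}
\item The elements $1_e$, the elements $z_e$ and the proper turns form a basis of $B$.
\item Left multiplication by $\alpha_g$ sends $1_{[g]}$ and the proper turns arriving at $g$ to linearly independent elements. It kills all other basis elements.
\item Every non-zero two-sided ideal of $B$ contains some $z_e$.
\end{enumerate}
\end{lem}

\begin{proof}
Modulo \eqref{RelZero} alone, the trivial paths and the turns form a basis. In this quotient, the ideal generated by the relations \eqref{RelSocle} is spanned by these relations and the turns around each $v$ with more than $N_v$ arrows. This gives (1) and (2). Long paths vanish, so a non-zero ideal contains a non-zero element killed on the left by all arrows. By (2) this element is a linear combination of the $z_e$. Multiplying it by a suitable $1_e$ gives (3).
\end{proof}

\noindent To count basis elements, let the two paths $C_g$ and $C_{\bar g}$ stand for $1_{[g]}$ and $z_{[g]}$. Then every ordered pair $(g,g')$ of half-edges at a vertex $v$ contributes exactly $m(v)$ turns from $g$ to $g'$. In particular,
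\begin{equation}\label{EqDim}
\dim B_\Gamma=\sum_{v\in V}m(v)\val(v)^2.
\end{equation}

\subsection{The known derived invariants}

\begin{thm}[{\cite{Ant}, \cite[Theorem 1.2]{AZ}}]\label{ThmInvariants}
If the algebras of two ordinary Brauer graphs with at least two edges are derived equivalent, then the graphs agree in the data \textup{(1)--(3)} of Theorem \ref{ThmA}.
\end{thm}

\noindent Li, Chen, Liu and Xing observed that one step in \cite{AZ} needs a correction for graphs with a single vertex in characteristic $2$. They supply it and establish the statement in a stronger form \cite[Theorem 1.1]{LCLX}. Theorem \ref{ThmInvariants} plays no part in our proof of its converse.

\section{Elementary moves and derived equivalences}\label{SecMoves}

\noindent We define two moves on graded Brauer graphs and show that they preserve the derived category.

\begin{definition}\label{DefMoves}
Let $\Gamma$ be a graded Brauer graph.
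\begin{enumerate}
\item Let $xy$ be a subword of a face, that is $y=\rho(\bar x)$, and assume $[x]\neq[y]$. To \textbf{slide $x$ along $y$}, remove $\bar x$ from its cyclic order and insert it at $t(y)$ directly after $\bar y$. Add $\lambda(y)$ to $\lambda(x)$ and subtract it from $\lambda(\bar x)$.
\item Let $\val(t(x))=1$. A \textbf{leaf move} adds an arbitrary integer to $\lambda(x)$ and subtracts it from $\lambda(\bar x)$.
\end{enumerate}
We write $\sim$ for the equivalence relation generated by these moves and by isomorphisms of graded Brauer graphs.
\end{definition}

\noindent Both moves preserve connectedness, the vertices with their multiplicities, and the set of letters. They change neither the lengths nor the endpoints of any edge other than $[x]$.

\begin{prp}\label{PropMoves}
If $\Gamma\sim\Gamma'$, then $\D(B_\Gamma)\simeq\D(B_{\Gamma'})$.
\end{prp}

\begin{proof}
A leaf move at $v=t(x)$ adds an integer $n$ to $\delta(\bar x)$. No degree changes, and the sign of $C_{\bar x}=\alpha_{\bar x}^{m(v)}$ in \eqref{RelSocle} is multiplied by $(-1)^n$. Rescaling $\alpha_{\bar x}$ by an $m(v)$-th root of $(-1)^n$ gives an isomorphism of the two algebras.

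Now let $\Gamma'$ arise by sliding $x$ along $y$. Put $B=B_\Gamma$ and $B'=B_{\Gamma'}$, and mark all data of $\Gamma'$ with a prime. Write
\[
h=\bar x,\qquad \alpha=\alpha_h\colon[x]\to[y],\qquad \varepsilon=1_{[y]}.
\]
Since $[x]\neq[y]$, we may choose $\delta$ with $\delta(y)=\delta(h)+1$, so that $|\alpha|=1$. For $\Gamma'$ we can then take $\delta'(h)=\delta(\bar y)$ and $\delta'(g)=\delta(g)$ for $g\neq h$, because $1+\delta(\bar y)-\delta(x)=\lambda(x)+\lambda(y)$.

Let $T$ be the dg module $B\oplus\varepsilon B$ with differential $(u,w)\mapsto(0,\alpha u)$. It is the direct sum of the modules $1_eB$ with $e\neq[x]$ and the mapping cone of $\alpha\colon(1_{[x]}B)[-1]\to\varepsilon B$. As $\varepsilon B$ is among the former summands, $T$ is a homotopically projective compact generator. By (D2) we have $\D(B)\simeq\D(\cE)$ for $\cE=\End_B(T)$. We will show that $\cE$ is quasi-isomorphic to $B'$.

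Let $B$ act on $T$ by left multiplication on the first summand and by zero on the second. Define $j(u,w)=(0,\varepsilon u)$ and $q(u,w)=(w,0)$. Then
\[
\cE=B\oplus j(\varepsilon B)\oplus(B\varepsilon)q\oplus j(\varepsilon B\varepsilon)q,
\]
with $j=j\varepsilon$, $q=\varepsilon q$, $qj=\varepsilon$ and $Bj=0=qB$. Lemma \ref{LemBasis} gives a basis of each of the four summands. The differential $\partial$ of $\cE$ is the graded commutator with $j\alpha$. For homogeneous $u\in B$ this means
\begin{equation}\label{EqDiff}
\begin{aligned}
\partial(u)&=j\alpha u,&\qquad \partial(uq)&=j\alpha uq-(-1)^{|u|}u\alpha,\\
\partial(ju)&=0,& \partial(juq)&=-(-1)^{|u|}ju\alpha.
\end{aligned}
\end{equation}

\smallskip\noindent\textbf{Formality.}
We introduce a second grading, the \emph{weight}, and indicate it by subscripts. Give weight $1$ to $\alpha$, weight $-1$ to $\alpha_{h^-}$, and weight $0$ to $j$, $q$ and all other arrows. Here $h^-\neq h$, since $h^+=y$. A turn has weight $1$ if it leaves from $h$ and arrives elsewhere, weight $-1$ if it arrives at $h$ and leaves from elsewhere, and weight $0$ otherwise. Thus the relations of $B$ are homogeneous, and $\cE$ is the complex
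\[
\cE_{-1}\xrightarrow{\ \partial\ }\cE_0\xrightarrow{\ \partial\ }\cE_1.
\]
Since $[x]\neq[y]$, we have $\cE_{-1}=B_{-1}\oplus(B_{-1}\varepsilon)q$ and $\cE_1=B_1\oplus j(\varepsilon B_1)$.

Left multiplication by $\alpha$ is injective on $B_{-1}$ by Lemma \ref{LemBasis}(2). The terms $j\alpha u$ and $j\alpha uq$ in \eqref{EqDiff} therefore show that $\partial$ is injective on $\cE_{-1}$. A turn of weight $1$ has the form $u\alpha$, where $u$ is $\varepsilon$ or a turn not arriving at $h$. Then $\alpha u=0$, so $\partial(uq)=\pm u\alpha$ and $\partial(juq)=\pm ju\alpha$. Hence $\partial$ maps $\cE_0$ onto $\cE_1$, and $\HE$ is concentrated in weight $0$. It follows that the inclusion and the projection
\[
\cE\ \longleftarrow\ \cE_{-1}\oplus(\cE_0\cap\ker\partial)\ \longrightarrow\ \HE
\]
are quasi-isomorphisms of dg algebras. By (D1), it remains to prove that $\HE\cong B'$ as graded algebras.

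\smallskip\noindent\textbf{Comparison of dimensions.}
For a space with weights, let $\chi$ be the alternating sum of the dimensions of its weight spaces. Then $\dim\HE=\chi(\cE)$. Give $h$ the sign $-1$ and all other half-edges the sign $+1$. A turn from $g$ to $g'$ contributes to $\chi$ the product of the signs of $g$ and $g'$. If $n_v(e)$ is the sum of the signs of the halves of $e$ at $v$, the count leading to \eqref{EqDim} gives
\[
\chi(1_{e'}B1_e)=\sum_v m(v)\,n_v(e)\,n_v(e').
\]
As a graded module, $T$ is the sum of all $1_eB$ and one more copy of $1_{[y]}B$. Therefore
\[
\chi(\cE)=\sum_v m(v)\Big(n_v([y])+\sum_e n_v(e)\Big)^2.
\]
The bracket is obtained from $\val(v)$ by subtracting $2$ at $s(h)$, adding $1$ at $s(y)=s(h)$, and adding $1$ at $t(y)$. So it equals $\val'(v)$, and $\dim\HE=\dim B'$ by \eqref{EqDim}.

\smallskip\noindent\textbf{A homomorphism $B'\to\HE$.}
For $g\neq h$, let $\beta_g$ be the shortest turn of $\Gamma$ from $g$ to a half-edge other than $h$. Thus $\beta_{h^-}=\alpha\alpha_{h^-}$, and $\beta_g=\alpha_g$ otherwise. Define $\Phi\colon\Bbbk Q_{\Gamma'}\to\cE$ by
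\begin{gather*}
\Phi(1_{[x]})=1_{[x]}+jq,\qquad \Phi(1_e)=1_e\quad(e\neq[x]),\\
\Phi(\alpha'_{\bar y})=j,\qquad \Phi(\alpha'_h)=\beta_{\bar y}\,q,\qquad \Phi(\alpha'_g)=\beta_g\quad(g\neq\bar y,h).
\end{gather*}
This is a unital homomorphism of graded algebras. Its values are cocycles by \eqref{EqDiff}, since $\alpha\beta_g=0$ for all $g\neq h$ and $\beta_{\bar y}\alpha=0$.

We check that the relation \eqref{RelZero} of $B'$ holds in cohomology. It composes the arrow arriving at $g$ with the arrow leaving from $\bar g$. If $g\neq h$, the former has image $\gamma$ or $\gamma q$, where $\gamma$ is a turn of $\Gamma$ arriving at $g$.
\begin{itemize}
\item If $g\notin\{h,\bar h,y\}$, the product vanishes because $\beta_{\bar g}\gamma=0$.
\item If $g=h$ or $g=\bar h$, it vanishes because $Bj=0$ or $qB=0$, respectively.
\item If $g=y$ and $h^-\neq\bar y$, the product is $j\alpha\alpha_{h^-}=\partial(\alpha_{h^-})$.
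\item If $g=y$ and $h^-=\bar y$, the product is $j\alpha\alpha_{\bar y}q=\partial(\alpha_{\bar y}q)$, as $\alpha_{\bar y}\alpha=0$.
\end{itemize}
Next, $\Phi(\alpha'_h\alpha'_{\bar y})=\beta_{\bar y}$. Hence $\Phi(C'_g)=C_g$ for $g\neq h$, and $\Phi(C'_h)=jC_{\bar y}q$. So $\Phi$ respects \eqref{RelSocle} at all edges other than $[x]$, while at $[x]$ the two sides are sent to $z_{[x]}$ and $jz_{[y]}q$. Let $\alpha^*$ be the turn from $y$ to $h$ with $N_{s(h)}-1$ arrows. It has degree $-1$, so
\begin{equation}\label{EqSocle}
\partial(\alpha^*q)=jC_yq+C_h=(-1)^{\delta(y)}\big(jz_{[y]}q-z_{[x]}\big).
\end{equation}
Thus $\Phi$ induces a homomorphism $B'\to\HE$ which sends each $z'_e$ to the class of $z_e$.

\smallskip\noindent\textbf{Injectivity.}
Let $\tau$ be the linear form on $\cE$ with value $1$ on all $z_e$ and on $jz_{[y]}q$, and value $0$ on the other basis elements. By \eqref{EqDiff}, the only basis element whose differential involves some $z_e$ or $jz_{[y]}q$ is $\alpha^*q$. So $\tau\partial=0$ by \eqref{EqSocle}, and no $z_e$ is a coboundary. By Lemma \ref{LemBasis}(3) the homomorphism $B'\to\HE$ is injective. Since the dimensions agree, it is an isomorphism.
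\end{proof}

\section{Face words and normal forms}\label{SecWords}

\noindent The rest of the proof is combinatorial. We translate slides into a rule for words and use it to simplify an arbitrary graded Brauer graph.

\subsection{Slides in terms of words}

\begin{lem}\label{LemWords}
Sliding $x$ along $y$ deletes the letter $y$ from its face and inserts it directly before $\bar x$. Slides and leaf moves preserve the perimeter of each face and the number $\sigma(\Gamma)$.
\end{lem}

\begin{proof}
In terms of transpositions, the slide gives $\rho'=(\bar x\ y)\circ\rho\circ(\bar x\ \bar y)$, and hence $\varphi'=(\bar x\ y)\circ\varphi\circ(x\ y)$. In the last formula the right factor removes $y$ from its cycle, and the left factor inserts it before $\bar x$. The loss and the gain of $y$ are offset by the changes of $\lambda(x)$ and $\lambda(\bar x)$, so no perimeter changes. The new letter $x$ runs from $s(x)$ to $t(y)$ and has length $\lambda(x)+\lambda(y)$, so the two graphs have the same colourings. In a leaf move, $x$ and $\bar x$ lie in the same face, and a colouring can be adjusted at $t(x)$.
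\end{proof}

\noindent If $xU$ is a subword of a face and $U$ contains neither $x$ nor $\bar x$, we can slide $x$ along the letters of $U$ in turn. We call this \textbf{sliding $x$ along $U$}. It adds $\lambda(U)$ to $\lambda(x)$ and has the effect
\[
\cdots x\,U\cdots\bar x\cdots\ \longrightarrow\ \cdots x\cdots U\,\bar x\cdots,
\]
whether or not $x$ and $\bar x$ lie in the same face.

\subsection{Blocks}

\begin{definition}
A \textbf{block} is a subword of a face of one of the following kinds:
\begin{enumerate}
\item a \textbf{leaf} $x\bar x$, whose \textbf{tip} is the vertex $t(x)$;
\item a \textbf{petal}, which is a letter $c$ such that $\bar c$ forms a face by itself;
\item a \textbf{handle} $ab\bar a\bar b$, whose \textbf{type} is $(\lambda(a),\lambda(b))$.
\end{enumerate}
\end{definition}

\noindent Blocks can be moved freely inside their face.

\begin{lem}\label{LemCommute}
Let $K$ be a block and let $y$ be a further letter of the same face. Replacing a subword $Ky$ by $yK$, or conversely, gives an equivalent graded Brauer graph. Here all lengths stay the same, as do the endpoints of the edges outside $K$ and, if $K$ is a leaf, its tip.
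\end{lem}

\begin{proof}
For a leaf, sliding $\bar x$ along $y$ turns $x\bar xy$ into $yx\bar x$, and a leaf move restores the lengths. For a petal, sliding $c$ along $y$ turns the face $\bar c$ into $\bar cy$, and then sliding $\bar c$ along $y$ puts $y$ before $c$. For a handle, slide $\bar b$, $a$, $b$, $\bar a$ along $y$ in this order:
\[
ab\bar a\bar b\,y\ \to\ a\,y\,b\bar a\bar b\ \to\ ab\,y\,\bar a\bar b\ \to\ ab\bar a\,y\,\bar b\ \to\ y\,ab\bar a\bar b.
\]
In the last two cases both letters of each edge of $K$ slide along $y$ once, so the changes of length cancel.
\end{proof}

\begin{lem}\label{LemHandle}
Let $Kab\bar a\bar b$ be a face, where $K$ is a possibly empty product of blocks. Without changing anything else, one can replace $ab\bar a\bar b$ up to equivalence by a handle of type $(0,0)$ if $\lambda(a)$ and $\lambda(b)$ are both even, and by a handle of type $(1,1)$ otherwise.
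\end{lem}

\begin{proof}
Sliding $a$ along $b$ leaves the word as it is and changes the type by
\[
S(k,l)=(k+l,\,l).
\]
By Lemma \ref{LemCommute} we may replace the face by $aKb\bar a\bar b$, which is the cyclic word $Kb\bar a\bar ba$. Passing to the handle $b\bar a\bar ba$ changes the type by
\[
R(k,l)=(l,\,2-k).
\]
Now $S^{-1}R^2SR^2(k,l)=(k-2,l)$, and conjugating by $R$ gives $(k,l)\mapsto(k,l+2)$. So only the type modulo $2$ matters. Modulo $2$, the maps $R$ and $S$ permute the three non-zero types transitively.
\end{proof}

\subsection{Reduction to normal form}

\begin{definition}
A graded Brauer graph $\Gamma$ is in \textbf{normal form}, with \textbf{centre} $v_0$ and \textbf{outer face} $F_0$, if
\begin{enumerate}
\item every vertex other than $v_0$ is the tip of a leaf, whose letters have length $1$;
\item every face other than $F_0$ consists of one letter;
\item $F_0$ is a product of blocks in which every handle has type $(\sigma(\Gamma),\sigma(\Gamma))$.
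\end{enumerate}
\end{definition}

\begin{prp}\label{PropNormal}
Let $v_0$ be a vertex of a graded Brauer graph $\Gamma$, and let $p$ be the perimeter of one of its faces. Then $\Gamma$ is equivalent to a graph in normal form with centre $v_0$ and with outer face of perimeter $p$.
\end{prp}

\begin{proof}
\textbf{Vertices.}
Suppose that a letter $y$ runs from $v\neq v_0$ to $v_0$ and that $\val(v)>1$. Let $x$ precede $y$ in its face. Then $x\neq y$ because $t(x)=v$, and $x\neq\bar y$ because $\val(v)>1$. Sliding $x$ along $y$ increases $\val(v_0)$. When no such slide remains, all neighbours of $v_0$ other than itself have valency one. By connectedness, every vertex other than $v_0$ is now the tip of a leaf, and every edge outside these leaves is a loop at $v_0$. Each step below ends with the leaves and their tips intact, so this remains true.

\smallskip\noindent\textbf{Faces.}
Choose a face $F_0$ of perimeter $p$. Suppose that a letter $c$ lies in $F_0$ and that $\bar c$ lies in another face $\bar cU$ with $U$ non-empty. Then $[c]$ is a loop, and sliding $\bar c$ along $U$ moves $U$ into $F_0$. This increases the number of letters of $F_0$. When no such slide remains, every other face adjacent to $F_0$ has a single letter, and so is adjacent to no further face. By connectedness these are all the faces other than $F_0$.

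\smallskip\noindent\textbf{Handles.}
By Lemma \ref{LemCommute} we can write $F_0=KW$, where $K$ is a product of blocks containing all leaves and petals. Every letter of $W$ belongs to a loop and occurs in $W$ together with its reverse. If $W$ is non-empty, choose a subword $a\cdots\bar a$ of $W$ with as few letters as possible. It is not $a\bar a$, since $[a]$ is a loop. Let $b$ be its second letter. By minimality it does not contain $\bar b$, so as a cyclic word $F_0=abU_1\bar aU_2\bar bU_3$, with $K$ a subword of $U_2$ or of $U_3$. Slide $b$ along $U_1$, and then $\bar a$ along $U_2U_1$:
\[
ab\,U_1\,\bar a\,U_2\,\bar b\,U_3\ \to\ ab\bar a\,U_2U_1\,\bar b\,U_3\ \to\ U_2U_1\,ab\bar a\bar b\,U_3.
\]
Moving the new handle next to $K$ shortens $W$ by four letters. By induction, $F_0$ becomes a product of blocks.

\smallskip\noindent\textbf{Lengths.}
Use leaf moves to give all letters of leaves length $1$, and Lemma \ref{LemHandle} to give each handle type $(0,0)$ or $(1,1)$. A graph of the present shape has a colouring if and only if all its loops have even length. So if $\sigma(\Gamma)=0$, all handles have type $(0,0)$ and we are done.

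If $\sigma(\Gamma)=1$, there is a petal $c$ of odd length or a handle $cd\bar c\bar d$ of type $(1,1)$. Suppose that there is also a handle $ab\bar a\bar b$ of type $(0,0)$. Move the block containing $c$ between $a$ and $b$, using Lemma \ref{LemCommute}. If that block is a petal, slide $a$ along $c$:
\[
a\,c\,b\bar a\bar b\ \to\ ab\,c\,\bar a\bar b.
\]
If it is a handle, slide $a$ along $c$ and then $\bar d$ along $b$:
\[
a\,(cd\bar c\bar d)\,b\bar a\bar b\ \to\ a\,d\bar c\bar d\,b\,c\,\bar a\bar b\ \to\ ab\,(d\bar c\bar dc)\,\bar a\bar b.
\]
Between $b$ and $\bar a$ we now have either the same petal or, since $\lambda(b)=0$, a handle of type $(1,1)$. Move this block out again. The length of $a$ has become odd, so Lemma \ref{LemHandle} turns $ab\bar a\bar b$ into a handle of type $(1,1)$. Repeating this removes all handles of type $(0,0)$.
\end{proof}

\section{Completeness of the invariants and derived equivalence classification}

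\noindent It remains to compare normal forms and to return to ordinary algebras.

\subsection{The classification}

\begin{thm}\label{ThmGraded}
Let $\Gamma$ and $\Gamma'$ be graded Brauer graphs with the same number of edges, the same multi-set of multiplicities, the same multi-set of perimeters, and $\sigma(\Gamma)=\sigma(\Gamma')$. Then $\Gamma\sim\Gamma'$, and consequently $\D(B_\Gamma)\simeq\D(B_{\Gamma'})$.
\end{thm}

\begin{proof}
By Lemma \ref{LemWords} and Proposition \ref{PropNormal}, we may assume that both graphs are in normal form, with centres of equal multiplicity and outer faces of equal perimeter. The leaves correspond to the remaining vertices, so we can match them preserving the multiplicities of their tips. The petals $c$ correspond to the remaining faces, whose perimeters are $2-\lambda(c)$, so we can match them preserving lengths. All other edges lie in handles. Hence the graphs have equally many handles, all of the same type. After reordering the blocks by Lemma \ref{LemCommute}, the two graded Brauer graphs are isomorphic. The last assertion follows from Proposition \ref{PropMoves}.
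\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}]
The conditions are necessary by Theorem \ref{ThmInvariants}. If they hold, grade both graphs by $\lambda\equiv1$ and take $\delta\equiv0$. Theorem \ref{ThmGraded} gives $\D(B)\simeq\D(B')$, so $B$ and $B'$ are derived equivalent by (D3).
\end{proof}

\subsection{Concluding remarks}

\begin{rem}
The proof of Theorem \ref{ThmGraded} uses the hypothesis on $\Bbbk$ only for leaf moves. The conditions of Theorem \ref{ThmA} are therefore sufficient over any field in which $-1$ is an $m(v)$-th power for every vertex $v$. This includes all fields of characteristic $2$, and all fields when the multiplicities are odd.
\end{rem}

\begin{exa}
The following pair shows what is gained by allowing gradings; compare the examples in \cite{Ant,Sot}. Let $\Gamma$ and $\Gamma'$ be the ordinary Brauer graphs with one vertex, of the same multiplicity, and with the single faces
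\[
abcd\,\bar a\bar b\bar c\bar d\qquad\text{and}\qquad ab\bar a\bar b\,cd\bar c\bar d.
\]
The Kauer move of $\Gamma$ at $[a]$ slides $a$ along $b$ and $\bar a$ along $\bar b$. The changes of length cancel, and the result $acdb\,\bar a\bar c\bar d\bar b$ is isomorphic to $\Gamma$. By symmetry the same holds at every edge, so Kauer moves never lead from $\Gamma$ to $\Gamma'$.

Instead, slide $b$ along $cd$ and then $\bar a$ along $cd$. This gives $cd\,(ab\bar a\bar b)\,\bar c\bar d$, where the handle in brackets has type $(-1,3)$ and the other lengths are still $1$. Lemma \ref{LemCommute} moves this handle to the front, and Lemma \ref{LemHandle} changes its type to $(1,1)$. The result is $\Gamma'$.
\end{exa}

\end{document}
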